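# The High-Power Capacity Region of the Peak-Power Constrained Optical Intensity Multiple Access Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the $K$-user optical intensity multiple access channel (OIMAC) under per-user peak-power constraints. For arbitrary peaks, we give a noise-free single-letter formula for the asymptotic capacity region. For two users, we show that the corner points achieved by Zhou and Zhang are optimal, so that their 0.09-bit gap at these points is due to the outer bound alone. For equal peaks, we obtain in closed form the asymptotic capacity region for three users and the asymptotic sum capacity for all sufficiently large $K$. These results follow by proving, for those $K$, the conjecture that the entropy of a sum of $K$ independent random variables in $[0,1]$ is maximized by one uniform and $K-1$ fair binary summands. Previously this was known only for symmetric distributions. The intermediate values of $K$ remain open.

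## I. Introduction

In optical wireless links with intensity modulation and direct detection, the intensities of different users add at the detector, and each is limited by the peak power of its source. With Gaussian noise, this gives the peak-power constrained OIMAC.

Chaaban et al. [2] bounded its capacity region at high peak-to-noise ratio (PNR) to within a constant gap. Zhou and Zhang [1] reduced the two-user gap to 0.0861 bits and closed it for equal peaks. They also settled the average-power constrained case at high power. Li, Chen, and Zhou [3] then found the two-user asymptotic sum capacity for all peaks. These works leave open the rest of the two-user boundary and the case $K\ge3$.

For equal peaks, the sum capacity leads to a maximum entropy problem. Let $H_m$ be the entropy of the binomial distribution $\mathrm{Bin}(m,1/2)$. The conjectured answer, which goes back to Shamai (see [4]), is that independent $X_i\in[0,1]$ satisfy
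$$h(X_1+\dots+X_K)\le H_{K-1}.\tag{1}$$
Ordentlich [4] proved (1) when every $X_i$ is symmetric about $1/2$, and Yu [5] shortened the proof. A converse for the OIMAC cannot assume symmetry, because the set of product distributions is not convex. Without symmetry, (1) is trivial for $K\le2$, and to our knowledge no case $K\ge3$ was known; see [6]. A discrete analogue is known for binary summands [8], for two summands [6], and for ternary summands [7].

In this paper, we prove (1) for $K=3$ and for all sufficiently large $K$. The key observation is that symmetrizing the inputs cannot increase the modulus of the characteristic function of their sum. Table I summarizes the consequences.

**Table I. High-PNR results**

| Setting | Earlier work | This paper |
|---|---|---|
| Two users, any peaks | Region within 0.0861 bits [1]; sum capacity [3] | Exact region (variational); corner points in closed form |
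| Three users, equal peaks | Constant gap [2] | Region in closed form |
| Many users, equal peaks | Gap growing with $K$ [2] | Sum capacity in closed form |

Sec. II describes the channel. Sec. III treats arbitrary peaks, Sec. IV treats equal peaks, and Sec. V concludes.

*Notation:* Logarithms are natural, and $\doteq$ means that a difference tends to zero as the noise vanishes. We put $h(X)=-\infty$ if $X$ has no density, and $0\cdot\infty=0$. The distance from $x$ to $\mathbb Z$ is $\|x\|$, its fractional part is $\{x\}$, and $s(x)=\{x\}-1/2$. We write $e(x)=e^{2\pi ix}$ and $\hat\lambda(k)=\int e(-kx)\,d\lambda$ for a measure or function $\lambda$ on $\mathbb R/\mathbb Z$. Constants $c,C$, and those implied by $\lesssim$, never depend on $K$ or on the inputs.

## II. Optical Intensity Multiple Access Channel

The channel is
$$Y=X_1+\dots+X_K+Z,\qquad 0\le X_i\le\mathcal A_i,\qquad Z\sim\mathcal N(0,\sigma^2).$$
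We fix the peaks and let $\sigma\to0$. Put $\ell=-h(Z)$ and $S_k=X_1+\dots+X_k$. The capacity region $\mathcal C$ is determined by its support function $C(\lambda)=\max_{R\in\mathcal C}\sum_k\lambda_kR_k$, $\lambda\ge0$. After relabeling the users, we may take $\lambda_1\ge\dots\ge\lambda_K\ge\lambda_{K+1}=0$. The capacity theorem [9] and the polymatroid structure of the rate constraints [10] give the following.

*Lemma 1 (Capacity region):* We have $C(\lambda)=\lambda_1\ell+\Psi_\sigma(\lambda)$, where
$$\Psi_\sigma(\lambda)=\max\sum_k(\lambda_k-\lambda_{k+1})\,h(S_k+Z)$$
and the maximum is over independent admissible inputs.

## III. OIMAC With Arbitrary Peaks

### A. Known Results

*Lemma 2 ([11, Problem 7.5], [1, Lemma 5]):* Let $U$ be uniform on $[0,1]$, let $a>0$, and let $n=\lceil a\rceil$. The maximum of $h(U+X)$ over $X\in[0,a]$ independent of $U$ is
$$c(a)=\log(n+1)-(n-a)\log(1+1/n).$$

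Note that $c(a)\le\log(1+a)$, with equality only for integer $a$. For two users, [3] shows that $C_{\rm sum}\doteq\ell+\log(\mathcal A_1+\mathcal A_2)$.

### B. Asymptotic Capacity Region

*Proposition 1 (Asymptotic capacity region):* Uniformly in $\lambda_1\le1$,
$$C(\lambda)\doteq\lambda_1\ell+\Psi(\lambda),\qquad \Psi(\lambda)=\max\sum_k(\lambda_k-\lambda_{k+1})\,h(S_k).$$

*Proof:* For distributions on a fixed compact interval, $h(S+Z)$ is weakly continuous. It decreases to $h(S)$ as $\sigma\downarrow0$, by lower semicontinuity of relative entropy. In particular, $h$ is upper semicontinuous, and $\Psi_\sigma\ge\Psi$.

Take maximizers of $\Psi_{\sigma_j}$, $\sigma_j\to0$, that converge weakly to inputs with partial sums $S_k^*$. For every fixed $\sigma$, monotonicity and continuity give
$$\lim_j\Psi_{\sigma_j}\le\sum_k(\lambda_k-\lambda_{k+1})h(S_k^*+Z).$$
Letting $\sigma\to0$ shows that $\Psi_\sigma\downarrow\Psi$.

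Each $\Psi_\sigma$ is continuous in $\lambda$, so $\Psi$ is upper semicontinuous. Now scale all inputs by $1-\eta$ and add to $X_1$ an independent uniform variable on $[0,\eta\mathcal A_1]$. This makes every $h(S_k)$ finite and lowers it by at most $-\log(1-\eta)$. Hence $\Psi$ is a supremum of finite linear functions, and is lower semicontinuous. Dini's theorem gives uniformity. ∎

*Corollary 1 (Corner points):* Let $K=2$. If $(R_1,R_2)\in\mathcal C$ and $R_1\doteq\ell+\log\mathcal A_1$, then $\limsup R_2\le c(\mathcal A_2/\mathcal A_1)$.

*Proof:* Proposition 1 with weights $(1+u,1)$ gives
$$\limsup R_2\le\max\big[u\,(h(X_1)-\log\mathcal A_1)+h(S_2)\big]-\log\mathcal A_1 .$$
As $u\to\infty$, upper semicontinuity shows that every weak limit of maximizers has $X_1$ uniform. Lemma 2 then bounds the limit of the right side by $c(\mathcal A_2/\mathcal A_1)$. ∎

*Remark 1:* This rate is achieved in [1, Proposition 6]. Together with [3], the corollary shows that the asymptotic region equals the pentagon formed by the single-user and sum capacities only if $\mathcal A_1=\mathcal A_2$.

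## IV. OIMAC With Equal Peaks

### A. Main Results

*Proposition 2 (Maximum entropy):* There is an absolute constant $K_0$ such that (1) holds for all independent $X_i\in[0,1]$ whenever $K\le3$ or $K\ge K_0$. Equality holds when one input is uniform on $[0,1]$ and the others are uniform on $\{0,1\}$. For $K\ge K_0$, it holds only then.

*Corollary 2:* Let all peaks equal $\mathcal A$, and put $\mathsf{PNR}=\mathcal A/\sigma$ and $\dot C=\log(\mathsf{PNR}/\sqrt{2\pi e})$. For $K\le3$ and $K\ge K_0$,
$$C_{\rm sum}\doteq\dot C+H_{K-1}.$$
For $K=3$, the capacity region is within vanishing Hausdorff distance of the set of $R\ge0$ with
$$R_i\le\dot C,\qquad R_i+R_j\le\dot C+1\text{ bit}\quad(i\ne j),\qquad R_1+R_2+R_3\le\dot C+\tfrac32\text{ bits}.$$

*Proof:* Apply Propositions 1 and 2. For $K=3$, a uniform $X_1$ and fair binary $X_2,X_3$ maximize all three $h(S_k)$ at once. Hence $\lambda_1\ell+\Psi(\lambda)$ is the support function of the stated polymatroid. ∎

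The rest of the paper proves Proposition 2. Put $m=K-1$, index the inputs as $X_0,\dots,X_m$, and assume that their sum $S$ has finite entropy.

### B. Symmetrized Inputs

Let $d_i=\|X_i\|$, and let $\tilde X_i$ equal $d_i$ or $1-d_i$ according to independent fair coins. A tilde marks quantities formed from the $\tilde X_i$. Put $\tilde S_i=\tilde S-\tilde X_i$ and $\tilde Y=\tilde S-(m+1)/2$.

The characteristic function of $\tilde X_i-1/2$ is the real part of that of $X_i-1/2$. So the characteristic function of $\tilde S$ is dominated in modulus by that of $S$. In particular, $\tilde S$ has no atoms, and ties in the inequalities below have probability zero. Define
$$4\Gamma(y)=\sum_{i=0}^m\Pr(\|\tilde S_i+y\|<d_i)+\Pr(\|\tilde S\|<\|y\|)-1 .$$
The case $y=0$ of the next lemma is a second-moment form of the symmetric result of [4], [5].

*Lemma 3:* For every $y$, we have $\Gamma(y)\ge0$ and
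$$\mathbf E\big[(\tilde Y-s(\tilde S+y))^2-(s(\tilde S)-s(\tilde S+y))^2\big]\le m/4-\Gamma(y).\tag2$$

*Proof:* By periodicity and symmetry, take $0\le y\le1/2$. Put $N_y=\lfloor\tilde S+y\rfloor$. Reversing coin $i$ changes $N_y$ by at most one, and leaves it unchanged exactly when $\|\tilde S_i+y\|<d_i$.

Reverse the $m+1$ coins one after another. If $\|\tilde S\|>y$, the total change is $m-2\lfloor\tilde S\rfloor$, so by parity some step leaves $N_y$ unchanged. Every intermediate coin vector is uniformly distributed, which gives $\Gamma(y)\ge0$.

Let $p_d=\Pr(\|\tilde S\|<y\mid d)$ and $p=\mathbf Ep_d$. By symmetry, $\mathbf E[N_y-m/2\mid d]=p_d/2$. The Efron–Stein inequality [12] bounds the expected conditional variance of $N_y$ by $\frac14\sum_i\Pr(\|\tilde S_i+y\|>d_i)$. Therefore the first square in (2), which is $(N_y-m/2-y)^2$, has mean at most
$$m/4-\Gamma(y)+p/4+\mathbf E(p_d/2-y)^2\le m/4-\Gamma(y)+p/2-py+y^2 .$$
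The second square is $(N_y-N_0-y)^2$, whose mean is $p/2-py+y^2$. ∎

### C. Three Users

By the smoothing used in Proposition 1, we may assume that $S$ has a bounded density. Let $\Phi$ and $\tilde\Phi$ be the characteristic functions of $S-3/2$ and $\tilde Y$.

Let $q$ equal $1$ on $(-\frac12,\frac12)$ and $0$ on $(\frac12,\frac32)$, and extend it by $q(x+2)=-q(x)$. With $j$ ranging over the odd positive integers,
$$q(x)=\sum_j\gamma_j\cos\frac{\pi jx}2,\qquad|\gamma_j|=\frac{2\sqrt2}{\pi j}.$$
Lemma 3 with $y=0$ says that $\mathbf E(\lfloor\tilde S\rfloor-1)^2\le1/2$, that is, $\mathbf Eq(\tilde Y)\ge1/2$.

For complex numbers $z_1,z_2,z_3$,
$$\mathrm{Re}\,z_1\,\mathrm{Re}\,z_2\,\mathrm{Re}\,z_3\le\tfrac23|z_1z_2z_3|+\tfrac13\mathrm{Re}(z_1z_2z_3).\tag3$$
Indeed, we may take $|z_i|=1$ and the left side positive. After negating two factors if necessary, all real parts are positive. By concavity of $\log\cos$, the left side is at most $\cos^3\theta$, where $\theta$ is the mean argument. Finally, $3\cos^3\theta\le2+\cos3\theta$.

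Put $\theta_j=\arg\Phi(\pi j/2)$ and
$$\Omega(x)=\sum_j|\gamma_j|\cos(\pi jx/2-\theta_j),\qquad B=\Omega-q .$$
Apply (3) to each $\gamma_j\tilde\Phi(\pi j/2)$, absorbing $\gamma_j$ into one factor. Parseval's identity gives $\mathbf E(q+\frac23B)(S-\frac32)\ge\frac12$. By Gibbs' inequality, $h(S)\le\frac32\log2=H_2$ follows once we show that
$$\int_{-3/2}^{3/2}2^{\,q+2B/3}\,dx\le4.\tag4$$

Let $I_0=(-\frac12,\frac12)$, $I_1=(\frac12,\frac32)$, $a=\frac23\log2$, and $\beta^2=\int_{I_0\cup I_1}B^2$. Since $\Omega$ and $q$ have the same $L^2$ norm, $2\int_{I_0}B=-\beta^2$. Also $B(x-2)=-B(x)$. Hence the left side of (4) equals
$$4-a\beta^2+\int_{I_0}2(e^{aB}-1-aB)+\int_{I_1}2(\cosh aB-1).\tag5$$

We bound the tails of $B$ by a coefficient recursion of the kind used in the Lebedev–Milin inequalities [13]. On the unit disc, let
$$g=\tfrac45\sum_j|\gamma_j|e^{-i\theta_j}z^j,\qquad g_0=\tfrac45\sum_j\gamma_jz^j,\qquad f=e^g-e^{g_0}.$$
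At $z=e^{i\pi x/2}$, the real parts of $g$ and $g_0$ are $\frac45\Omega$ and $\frac45q$. Thus $|e^{g_0}|\le e^{4/5}$ on the disc.

We have $f'=g'f+F'$, where $F(0)=0$ and $F'=(g-g_0)'e^{g_0}$. The Littlewood–Paley identity $\|F\|_{H^2}^2=\frac2\pi\iint|F'|^2\log\frac1{|z|}$ gives $\|F\|_{H^2}\le e^{4/5}\cdot\frac45\beta$. The Taylor coefficients satisfy $f_0=0$ and
$$|f_k|\le|F_k|+\frac\varrho k\sum_{l<k,\ k-l\text{ odd}}|f_l|,\qquad\varrho=\frac{8\sqrt2}{5\pi}<0.7203 .$$
On each parity class, the last term is at most $\varrho/2$ times a Cesàro mean. Hardy's inequality, applied to truncated sequences, yields $\|f\|_{H^2}\le\|F\|_{H^2}/(1-\varrho)$. Since $|f|\ge|e^{0.8\Omega}-e^{0.8q}|$ on the boundary, integration over a period gives
$$\int_{I_0}(e^{0.8B}-1)^2+e^{-1.6}\int_{I_1}(e^{0.8|B|}-1)^2\le32.8\,\beta^2.\tag6$$

We also use two elementary inequalities:
$$2(e^{au}-1-au)\le0.36u^2+0.0031(e^{0.8u}-1)^2,\qquad u\in\mathbb R,\tag7$$
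$$2(\cosh au-1)\le0.36u^2+0.0031e^{-1.6}(e^{0.8u}-1)^2,\qquad u\ge0.\tag8$$
Each left side divided by $u^2$ is increasing. The ratio is below $0.36$ at $u=3$ in (7) and at $u=4.5$ in (8), which settles all smaller $u$.

For $u=3+y$ with $y\ge0$, the left side of (7) exceeds $0.36u^2$ by at most
$$0.613y+0.495y^2+8\sum_{n\ge3}(ay)^n/n!\le(0.141+0.105+0.063)\,e^{1.6y}.$$
Here we used $y^n\le(n/(1.6e))^ne^{1.6y}$ and $n!\ge\sqrt{2\pi n}\,(n/e)^n$. The last term of (7) is at least $0.311e^{1.6y}$, which proves (7).

For $u=4.5+y$, the left side of (8) is at most $8e^{ay}-15/8$, and the right side is at least $0.36(4.5+y)^2+0.79e^{1.6y}$. Comparing Taylor coefficients proves (8).

By (6)–(8), the two integrals in (5) total at most $0.4617\beta^2$. Since $a>0.462$, this proves (4) and the case $K=3$. ∎

### D. Many Users

As in [6], we separate $S$ into $N=\lfloor S\rfloor$ and $t=\{S\}$. If $w$ is the density of $t$, then
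$$h(S)=H(N\mid t)-D,\qquad D=\int_0^1w\log w\ge0 .$$
Label the inputs so that $\mathbf Ed_0$ is the largest of the $\mathbf Ed_i$, and put $W=X_1+\dots+X_m$. Define
$$\delta(x)=\sum_{i\ge1}\mathbf E\min(d_i,x),\qquad T(x)=\delta(x)/x .$$
The function $T$ is nonincreasing, and $\delta'\le T$. Define $\varepsilon\ge0$ by $\int_\varepsilon^\infty T^2=\varepsilon$. It vanishes exactly when $X_1,\dots,X_m\in\{0,1\}$ almost surely. The central estimate is the following.

*Proposition 3 (Conditional variance):* There are absolute constants $c,\Lambda>0$ such that, for every $m$,
$$\mathbf E\,\mathrm{Var}(S\mid t)\le m/4-c\varepsilon+\Lambda D .$$

The proof is given in the Appendix. We first collect some estimates that are used both there and below.

Let $\bar\varepsilon=\max(\varepsilon,D)$ and $k_0=1/(400\bar\varepsilon)$. Let $\mu$ be the law of $X_0$ modulo 1, and put $a_i(k)=\mathbf E\,e(-kX_i)$ and $\nu=\prod_{i\ge1}a_i$. Fix a smooth even function $0\le\vartheta\le1$ that equals 1 on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. Define a trigonometric polynomial $f$ by $\hat f(0)=0$ and $\hat f(k)=\vartheta(k/k_0)a_0(k)$ for $k\neq0$. If $\bar\varepsilon=0$, put $f=0$.

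*Lemma 4:* The following hold for all arcs $I$.

(a) $\delta(x)^2\le2\varepsilon x$ for $x\ge2\varepsilon$, and $\int_0^\infty\min(1,T)^2\le2\varepsilon$. Also $\mathbf E\min(1,\|W\|/x)\le T(x)$ and $\sum_{i\ge1}\mathbf E|1-e(kX_i)|\le2\pi T(1/|k|)$.

(b) If $|\theta|\le1$, then $\sum_{|k|\le M}|\widehat{\theta(w-1)}(k)|^2\lesssim D+MD^2$.

(c) $w(I),\tilde w(I)\lesssim|I|+D$, and $\mu(I)\lesssim|I|+\bar\varepsilon$.

(d) $|\nu(k)|\ge1/2$ for $|k|\le k_0$. Moreover, $\|f\|_2^2\lesssim D$, $\bar\varepsilon\|f\|_\infty^2\lesssim D$, and $|\mu(I)-|I|-\int_If|\lesssim\bar\varepsilon$.

*Proof:* (a) Use $xT(x)^2/2\le\int_{x/2}^xT^2$, the bound $\|W\|\le\sum_{i\ge1}d_i$, and $|1-e(kX_i)|\le2\pi\min(1,|k|d_i)$.

(b) We have $w\log w-w+1\gtrsim\min(|w-1|^2,|w-1|)$. So $w-1$ is the sum of a function with squared $L^2$ norm $O(D)$ and a function with $L^1$ norm $O(\min(D,1))$.

(c) Majorize the indicator of $I$ by a multiple of a Fejér kernel. Both $w(I)$ and $\tilde w(I)$ are $\lesssim|I|\sum_{|k|\le1/|I|}|\hat w(k)|$, and (b) applies. By (a), $\|W\|\le8\varepsilon$ with probability at least $1/2$. Hence $\mu(I)\le2w(I+[-8\varepsilon,8\varepsilon])$.

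(d) The first claim follows from (a). It gives $|a_0|\le2|\hat w|$ for $|k|\le k_0$, so (b) and the Cauchy–Schwarz inequality bound the norms of $f$. A primitive of $\mu-1-f$ is the convolution of the periodic extension of $\mu$ with $J(k_0x)$, where $J$ has Fourier transform $(1-\vartheta(u))/(2\pi iu)$. Since $J$ is bounded and rapidly decreasing, (c) bounds this primitive by $O(\bar\varepsilon)$. ∎

*Proof of Proposition 2 for large $K$:* Suppose that $h(S)\ge H_m$. Recall that $H_m=\frac12\log(\pi em/2)+O(1/m)$. The Gaussian entropy bound gives $\mathrm{Var}\,S\ge m/4-O(1)$. Hence $\sum_i(\mathbf EX_i-\frac12)^2=O(1)$, and $|\mathbf EW-m/2|\lesssim\sqrt m$.

Let $H(p)$ be the entropy of $\mathrm{Bin}(m,p)$, let $q=1-p$, and let $g(k)=-\log\binom mk$. For $J\sim\mathrm{Bin}(m-2,p)$,
$$H''(p)=m(m-1)\,\mathbf E\Big[\log\Big(1+\frac1{J+1}\Big)+\log\Big(1+\frac1{m-1-J}\Big)\Big]-\frac m{pq}.$$
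Using $\log(1+\frac1x)\le\frac1x-\frac1{2x(x+1)}$ and evaluating the binomial moments, we get
$$H''(p)\le-\frac{1-q^m}{2p^2}-\frac{1-p^m}{2q^2}\le-4(1-2^{-m})\le-\frac{4m}{m+1}.\tag9$$
The middle step holds because $(1-q^m)/p^2=\sum_{j<m}q^j/p$ is convex in $p$.

Write $g(k)=\frac2{m+1}(k-\frac m2)^2+G(k)$. For $0\le k<m$,
$$\Delta G(k):=G(k+1)-G(k)=2(\operatorname{artanh}x-x),\qquad x=\frac{2k+1-m}{m+1}.$$
Thus $G$ is convex and $|\Delta G(k)|\lesssim|x|^3\log m$. Put $\Delta G(m)=0$ and $\mathcal G(p)=\mathbf EG(\mathrm{Bin}(m,p))$.

Now let $p=\mathbf EN/m$. Bound $H(N\mid t)$ by the cross entropy with the binomial law of the same conditional mean. Since the binary entropy has second derivative at most $-4$,
$$H(N\mid t)\le H(p)+\mathbf Eg(N)-\mathbf Eg(\mathrm{Bin}(m,p))-\tfrac2m\mathrm{Var}\,\mathbf E[N\mid t].$$
By (9), $H(p)\le H_m-\frac2{m+1}(m/4-mpq)$. Therefore
$$h(S)-H_m\le\frac2{m+1}\Big(\mathbf E\,\mathrm{Var}(S\mid t)-\frac m4\Big)+\mathbf EG(N)-\mathcal G(p)-D.\tag{10}$$

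Let $\bar G$ be the linear interpolation of $G$. Put $p'=\mathbf EW/m$ and $P(y)=\Pr(X_0\ge1-\{y\})-\{y\}$. Then
$$\mathbf EG(N)=\mathbf E\bar G(W)+\mathbf E[\Delta G(\lfloor W\rfloor)P(W)],\qquad m(p-p')=\mathbf EP(W).$$
Hoeffding's comparison [14] states that, for convex $\bar G$, replacing the $m$ summands of $W$ by independent Bernoulli variables of mean $p'$ cannot decrease $\mathbf E\bar G(W)$. So $\mathbf E\bar G(W)\le\mathcal G(p')$. The function $\mathcal G$ is convex, with $\mathcal G'(p')=m\,\mathbf E\Delta G(\mathrm{Bin}(m-1,p'))$. It follows that
$$\mathbf EG(N)-\mathcal G(p)\le\mathbf E[Q\,|P(W)|],\qquad Q=|\Delta G(\lfloor W\rfloor)|+|\mathcal G'(p')|/m .$$

The third absolute moment of $W-m/2$ is $O(m^{3/2})$, also after conditioning on any one $X_i$. Hence $\mathbf E[Q\mid X_i]\lesssim m^{-3/2}\log m$. Since $\mathbf 1\{\|W\|\ge x\}\le\sum_{i\ge1}\min(1,d_i/x)$, we obtain
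$$\mathbf E[Q\,\mathbf 1\{\|W\|\ge x\}]\lesssim m^{-3/2}(\log m)\min(1,T(x)).$$
Lemma 4(d) gives $|P(y)|\lesssim\bar\varepsilon+\int_{\|x\|\le\|y\|}|f|$. By the Cauchy–Schwarz inequality, $\mathbf E[Q|P(W)|]\lesssim m^{-3/2}(\log m)\,\bar\varepsilon$. Now (10) and Proposition 3 yield
$$0\le h(S)-H_m\le\frac{2(\Lambda D-c\varepsilon)}{m+1}+\frac{C\log m}{m^{3/2}}(\varepsilon+D)-D .$$
For large $m$, this forces $\varepsilon=D=0$ and $h(S)=H_m$. Thus $X_1,\dots,X_m$ are binary and $X_0$ is uniform. Then (10) gives $\mathrm{Var}\,W\ge m/4$, so the binary inputs are fair. ∎

## V. Concluding Remarks

We have characterized the asymptotic capacity region of the peak-power constrained OIMAC and evaluated the two-user corner points. For equal peaks, one uniform input together with on-off keying by all other users is asymptotically optimal for three users, and achieves the asymptotic sum capacity for many users.

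We have not proved (1) for $4\le K<K_0$, and we have not computed $K_0$. For unequal peaks, we do not have a closed form of $\Psi$ for all weights.

## Appendix: Proof of Proposition 3

### A. Reduction

The definition of $\varepsilon$ gives $\varepsilon\le\delta(1/2)$. If $\delta(1/2)\ge1$, then
$$\mathrm{Var}\,S\le(m+1)/4-\delta(1/2)/2\le m/4-\varepsilon/4,$$
and we are done. So assume $\delta(1/2)\le1$.

The Efron–Stein inequality gives $\mathrm{Var}(N\mid X_0)\le m/4$. Let $\zeta\in[-\frac12,\frac12)$ be congruent to $W$ modulo 1. Up to an additive constant, $\mathbf E[N\mid X_0=x]$ equals $\mathbf E\lfloor x+\zeta\rfloor$, whose modulus is at most $\min(1,T(\|x\|))$. By Lemma 4(a),(c),
$$\mathbf E\,\mathrm{Var}(S\mid t)\le\mathrm{Var}\,N\le m/4+C\bar\varepsilon.\tag{11}$$
This settles the case $D\ge\eta\varepsilon$ for any fixed $\eta>0$. It therefore suffices to rule out a sequence of input systems, with arbitrary $m$, such that
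$$\varepsilon>0,\qquad D=o(\varepsilon),\qquad\mathbf E\,\mathrm{Var}(S\mid t)\ge m/4-o(\varepsilon).\tag{12}$$
Along such a sequence, we may assume $\bar\varepsilon=\varepsilon$.

### B. A Predictor for the Symmetrized Inputs

Fix a symmetric random variable $\xi$ for which $F(u)=\mathbf E\,e(u\xi)$ is smooth and supported in $[-1,1]$. Let $L_0\ge800$ be a large constant, and put $r_0=L_0\varepsilon$.

*Case 1: $r_0\le1$.* We first show that, for $V=r\xi$ and uniformly in $r\ge r_0$,
$$\mathbf E\Gamma(V)\ge c\,\delta(r)-o(\varepsilon).\tag{13}$$
Condition on $d_0=a$ and $\|\tilde W\|=z$, and let $0\le y\le1/2$. The two terms $\Pr(\|\tilde S_0+y\|<d_0)+\Pr(\|\tilde S\|<y)$ of $4\Gamma(y)$ become
$$\tfrac12\big[\mathbf 1\{|y-z|<a\}+\mathbf 1\{\|y+z\|<a\}+\mathbf 1\{|a-z|<y\}+\mathbf 1\{\|a+z\|<y\}\big].$$
Suppose $z<a+y$. If $a>y+z$, the first two indicators equal one. If $y>a+z$, the last two do. Otherwise the first and third do. Hence
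$$4\Gamma(y)\ge\sum_{i\ge1}\Pr(\|\tilde S_i+y\|<d_i)-\Pr(d_0<\|\tilde W\|-\|y\|).\tag{14}$$

Let $\Pi(x)$ be the supremum of $\int_E|f|$ over sets $E$ of measure at most $2x$. It is concave and subadditive. By Lemma 4(a),(d),
$$\sum_{i\ge1}\mathbf E\Pi(d_i)=\int\Pi'\delta'\lesssim\|f\|_\infty\delta(\varepsilon)+\|f\|_2\sqrt\varepsilon=o(\varepsilon).$$
Since $1/r\le k_0/2$, for $i\ge1$ the density of $\tilde S_i+V$ modulo 1 is one plus an average of translates of $f(\pm x)$. So $\Pr(\|\tilde S_i+V\|<d_i)\ge2\mathbf Ed_i-\mathbf E\Pi(d_i)$. Lemma 4(d) also gives $\Pr(d_0<x)\le2x+\Pi(x)+C\varepsilon$ for $x>0$. With $\Sigma=\sum_{i\ge1}d_i\ge\|\tilde W\|$, (14) yields
$$4\mathbf E\Gamma(V)\ge2\mathbf E\min(\Sigma,\|V\|)-C\varepsilon\Pr(\|V\|<\Sigma)-o(\varepsilon).$$

Put $r'=\min(r,1)$, so that $\delta(r')=\delta(r)$ and $T(r')\le1$. The density of $V$ modulo 1 is at most $3/r'$. Hence $\Pr(\|V\|<\Sigma)\lesssim T(r')\le\delta(r)/r_0$, and by independence
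$$\mathbf E\min(\Sigma,\|V\|)\gtrsim\mathbf E\min(\Sigma,r')\ge r'(1-e^{-T(r')})\ge\delta(r)/2 .$$
Fixing $L_0$ large enough proves (13).

Now let $r$ be random and independent of everything else. Take $\Pr(r>x)=\kappa T(x)$ for $x\ge r_0$, and put the remaining mass at $\varepsilon/L$. Here $\kappa<1<L$ are constants to be chosen. Integration by parts gives
$$\mathbf E[\delta(r);\,r>r_0]=\frac\kappa2\Big[\frac{\delta(r_0)^2}{r_0}+\int_{r_0}^\infty T^2\Big]\ge\frac{\kappa\varepsilon}{2L_0},$$
because $\int_\varepsilon^{r_0}T^2\le\delta(r_0)^2/\varepsilon$.

*Case 2: $r_0>1$.* Let $r=1$ with probability $\kappa$, and $r=\varepsilon/L$ otherwise. The variable $\xi$ is uniform modulo 1. With sums over all inputs,
$$2\mathbf E\Gamma(\xi)=\sum_i\mathbf Ed_i-\mathbf E\|\tilde S\|\ge\mathbf E\Big[\sum_i d_i-\Big(\sum_i d_i^2\Big)^{1/2}\Big]\ge\sum_{i<j}\mathbf E\frac{d_id_j}{\sum_ld_l}.$$
By $d_i+d_j\le1$ and Jensen's inequality, the last sum is at least $\frac25\sum_{i<j}\mathbf Ed_i\,\mathbf Ed_j$. Since $\mathbf Ed_0$ is maximal, this is at least $\delta(1/2)^2/5\ge\varepsilon/(5L_0)$.

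In both cases, for $V=r\xi$ and an independent copy $r^*$ of $r$,
$$\mathbf E\Gamma(V)\ge c\kappa\varepsilon-o(\varepsilon),\qquad\mathbf E\min(r,r^*)\le\varepsilon/L+C\kappa^2\varepsilon .$$
Define the odd function $\varphi(x)=\mathbf Es(x+V)$. By symmetry of $V$, $|s(x)-\varphi(x)|\le\Pr(|V|\ge\|x\|)$. So Lemma 4(c) gives
$$\|s-\varphi\|_2^2+\mathbf E(s-\varphi)^2(\tilde S)\lesssim\varepsilon/L+\kappa^2\varepsilon+D.\tag{15}$$
The integrand in (2) is affine in $s(\tilde S+y)$. Average (2) over $y=V$, then fix $\kappa$ small and $L$ large. We obtain a constant $c_1>0$ with
$$\mathbf E(\tilde Y-\varphi(\tilde S))^2\le m/4-c_1\varepsilon+o(\varepsilon).\tag{16}$$

Split $\varphi=\varphi_{\rm lo}+\varphi_{\rm hi}$, where $\hat\varphi_{\rm lo}(k)=\vartheta(k/k_0)\hat\varphi(k)$. Only the atom $r=\varepsilon/L$ contributes to $\varphi_{\rm hi}$. Thus $\hat\varphi_{\rm hi}(k)=\Pr(r=\varepsilon/L)\,\varepsilon\,\Theta(k\varepsilon)$ for a fixed smooth function $\Theta$, and it vanishes unless $k_0/2\le|k|\le L/\varepsilon$. In particular, $|\hat\varphi_{\rm hi}|$ has Lipschitz constant $O(\varepsilon^2)$. By Poisson summation,
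$$|\varphi_{\rm hi}(x)|\lesssim(1+\|x\|/\varepsilon)^{-3}.\tag{17}$$

### C. Comparison of Fourier Coefficients

Define a signed measure on the circle by $v(E)=\mathbf E[S-\mathbf ES;\,t\in E]$. With $b_i(k)=\mathbf E[(X_i-\mathbf EX_i)e(-kX_i)]$,
$$\hat w=a_0\nu,\qquad\hat v=b_0\nu+a_0\tau,\qquad\tau=\sum_{i\ge1}b_i\prod_{j\ge1,\,j\ne i}a_j .$$
For the symmetrized inputs,
$$\tilde a_i=\mathrm{Re}\,a_i,\qquad\tilde b_i=\sqrt{-1}\,\big(\mathrm{Im}\,b_i+(\mathbf EX_i-\tfrac12)\,\mathrm{Im}\,a_i\big).$$
Put $\bar x=\mathbf EX_0-\frac12$ and $M=2L/\varepsilon$. For $0<|k|\le M$, Lemma 4(a) gives, in both systems,
$$\sum_{i\ge1}(|1-a_i|+|b_i|)\lesssim T(1/|k|)\le T(1/M)\lesssim1.\tag{18}$$

Let $\alpha,\beta$ be complex numbers, and put $\tilde\alpha=\mathrm{Re}\,\alpha$ and $\tilde\beta=\sqrt{-1}(\mathrm{Im}\,\beta+\bar x\,\mathrm{Im}\,\alpha)$. Since $|\tilde\nu|\le|\nu|$,
$$|\tilde\beta\tilde\nu+\tilde\alpha\tilde\tau|\le|\beta\nu+\alpha\tau|+C|\alpha|\big(|\bar x|+T(1/|k|)\big).\tag{19}$$
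If $|a_i(k)|\le\eta$ for some $i\ge1$, then $|\nu|,|\tilde\nu|\le\eta$. Also $|\tilde\tau|\le|\tau|+C\eta$, because all terms of $\tau$ and $\tilde\tau$ except the $i$th contain the factor $a_i$ or $\tilde a_i$. In that case
$$|\tilde\beta\tilde\nu+\tilde\alpha\tilde\tau|\le|\beta\nu+\alpha\tau|+C\eta(|\alpha|+|\beta|).\tag{20}$$

*Low frequencies.* Lemma 4(a) implies
$$\sum_{k\ne0}\min(1,T(1/|k|))^2/k^2\lesssim\varepsilon.\tag{21}$$
Apply (19) with $(\alpha,\beta)=(a_0,b_0)$. Use $|\hat\varphi(k)|\le1/|k|$, together with $|a_0|\le2|\hat w|$ and $T(1/|k|)\le1$ for $0<|k|\le k_0$. This gives
$$\int\varphi_{\rm lo}\,d\tilde v\le\sum_k|\hat v||\hat\varphi_{\rm lo}|+C\sqrt D\,(|\bar x|+\sqrt\varepsilon)\le\sum_k|\hat v||\hat\varphi_{\rm lo}|+\bar x^2/2+o(\varepsilon).\tag{22}$$

*Smoothing.* For a measure $\lambda$, let $\lambda^\flat$ have Fourier coefficients $\vartheta(k/4M)\hat\lambda(k)$. If $|\lambda|\le\mu$, Lemma 4(c) gives $|\lambda^\flat|\lesssim1$ and $|(\lambda^\flat)'|\lesssim M$. Hence, for every trigonometric polynomial $\theta$ of degree at most $M$,
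$$\sum_{|k|\le M}|\widehat{\theta\lambda}(k)|^2\lesssim\|\theta\|_2^2.\tag{23}$$
Let $\mu_1$ be the measure with coefficients $b_0$, so that $|\mu_1|\le\mu$, and put $W_i=W-X_i$. By independence,
$$v^\flat(x)=\mathbf E\mu_1^\flat(x-W)+\sum_{i\ge1}\mathbf E(X_i-\mathbf EX_i)\big[\mu^\flat(x-W)-\mu^\flat(x-W_i)\big].$$
Thus $|v^\flat|\lesssim1+T(1/M)\lesssim1$. The same bounds hold in the symmetrized system.

*Localization.* The next step follows the idea of the Beurling–Pollard argument in spectral synthesis [15]. Fix $A\ge1600$. Implied constants will not depend on $A$, although $o(\cdot)$ terms may. Since $\int_\varepsilon^\infty T^2=\varepsilon$, there is $\rho\in[A\varepsilon,A^2\varepsilon]$ with
$$\rho T(\rho)^2\le\varepsilon/\log A .$$
Let $\chi$ be the Fejér kernel of order $\lceil1/\rho\rceil$, normalized by $\chi(0)=1$. Then $\hat\chi$ is an even probability mass function supported on $|l|<1/\rho\le k_0/4$. Moreover,
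$$\|\chi\|_2^2\le\rho,\qquad|1-\chi(x)|\lesssim\|x\|/\rho,\qquad\|\chi(\cdot+y)-\chi\|_2\lesssim\sqrt\rho\,\min(1,\|y\|/\rho).$$

Put $\alpha=\hat\chi*a_0$ and $\beta=\hat\chi*b_0$. Since $\hat\chi$ is real, their symmetrized counterparts are the $\tilde\alpha,\tilde\beta$ above. With norms in $\ell^2(|k|\le M)$, (23) gives $\|\alpha\|+\|\beta\|\lesssim\sqrt\rho$. We claim that, in both systems,
$$\|\widehat{\chi v}-\beta\nu-\alpha\tau\|\lesssim\sqrt\rho\,T(\rho).\tag{24}$$
The sequence on the left is
$$\sum_l\hat\chi(l)\big[b_0(k-l)(\nu(k-l)-\nu(k))+a_0(k-l)(\tau(k-l)-\tau(k))\big].$$
Here $\nu(k-l)-\nu(k)=\mathbf E\,e(-kW)(e(lW)-1)$. So (23) bounds the norm of the first part by $C\,\mathbf E\|\chi(\cdot+W)-\chi\|_2\lesssim\sqrt\rho\,T(\rho)$.

By independence, $\tau(k-l)-\tau(k)$ equals
$$\sum_{i\ge1}\mathbf E(X_i-\mathbf EX_i)\big[e(-kW)(e(lW)-e(lW_i))+(e(-kW)-e(-kW_i))(e(lW_i)-1)\big].$$
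So (23) bounds the norm of the second part by
$$C\sqrt\rho\sum_{i\ge1}\mathbf E\big[\min(1,d_i/\rho)+\min(1,Md_i)\min(1,\|W_i\|/\rho)\big]\lesssim\sqrt\rho\,T(\rho).$$
This proves (24).

*High frequencies.* Divide the integers $k$ with $k_0/2\le|k|\le L/\varepsilon$ into two classes.

1. Suppose that $|a_i(k')|\le A^{-2}$ for some $i\ge1$ and some $k'$ with $|k'-k|<1/\rho$. Then $|a_i(k)|\le\eta:=A^{-2}+2\pi T(\rho)$ by Lemma 4(a), and we use (20). On this class the error has $\ell^2$ norm $\lesssim\eta\sqrt\rho\lesssim\sqrt{\varepsilon/\log A}$.

2. Otherwise, (18) and $\log u\ge-(1-u)/u$ give $|\nu(k')|\ge e^{-CA^2}$ for all such $k'$. Hence $|a_0(k')|\le e^{CA^2}|\hat w(k')|$, and these $k'$ are nonzero. By Lemma 4(b), $\alpha$ has $\ell^2$ norm $o(\sqrt\varepsilon)$ on this class, and we use (19).

Together with (24), this shows that $|\widehat{\chi\tilde v}|\le|\widehat{\chi v}|$ on the support of $\hat\varphi_{\rm hi}$, up to an error of $\ell^2$ norm $O(\sqrt{\varepsilon/\log A})+o(\sqrt\varepsilon)$.

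Write $\mathcal E$ for any quantity that is $O(\varepsilon/\sqrt{\log A})+o(\varepsilon)$. By (17), $\|\varphi_{\rm hi}\|_2^2\lesssim\varepsilon$ and $\|(1-\chi)\varphi_{\rm hi}\|_1\lesssim\varepsilon/A$. Since $\tilde v^\flat$ is bounded,
$$\int\varphi_{\rm hi}\,d\tilde v=\int\chi\varphi_{\rm hi}\,d\tilde v+\mathcal E\le\sum_k|\hat v|\,(\hat\chi*|\hat\varphi_{\rm hi}|)+\mathcal E.\tag{25}$$

Let $\gamma=|\hat\varphi_{\rm lo}|+\hat\chi*|\hat\varphi_{\rm hi}|$, which is supported on $|k|\le M$. It differs from $|\hat\varphi|$ by $O(\varepsilon^2/\rho)$, and only at $O(1/\varepsilon)$ frequencies, where $|\hat\varphi|\lesssim\varepsilon$. Hence $\sum\gamma^2=\|\varphi\|_2^2+\mathcal E$. Adding (22) and (25) and using $2|\hat v|\gamma\le|\hat v|^2+\gamma^2$, we get
$$2\int\varphi\,d\tilde v-\|\varphi\|_2^2\le\sum_{|k|\le M}|\hat v|^2+\bar x^2+\mathcal E.\tag{26}$$

### D. Conclusion

Use $g=v^\flat$ to predict $S-\mathbf ES$ from $t$. Since $\mathrm{Var}\,S\le\mathrm{Var}\,\tilde S-\bar x^2$,
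$$\mathbf E\,\mathrm{Var}(S\mid t)\le\mathrm{Var}\,\tilde S-\bar x^2-\sum_{|k|\le M}|\hat v|^2+\int g^2(w-1).$$
By (26), it follows that
$$\mathbf E\,\mathrm{Var}(S\mid t)\le\mathbf E(\tilde Y-\varphi(\tilde S))^2+\int(g^2-\varphi^2)(w-1)+\int\varphi^2\,d(w-\tilde w)+\mathcal E.\tag{27}$$
It remains to show that both integrals are $o(\varepsilon)$.

For trigonometric polynomials $\theta$ of degree $O(M)$, Lemma 4(b) gives $|\int\theta(w-1)|\lesssim\sqrt D\,\|\theta\|_2$. Applied to $\theta^2$, this also gives $\int\theta^2w\lesssim\|\theta\|_2^2$. Now
$$v=u+s+s(w-1)-(\mathbf Es(t))\,w,\qquad u=\mathbf E[N-\mathbf EN\mid t]\,w .$$
By (11) and (12), $\mathrm{Var}\,\mathbf E[N\mid t]\lesssim\varepsilon$. So the Cauchy–Schwarz inequality gives $|\int\theta u|\lesssim\sqrt\varepsilon\,\|\theta\|_2$, and therefore $\|u^\flat\|_2\lesssim\sqrt\varepsilon$. By Lemma 4(b), the last two terms of $v$ contribute $O(\sqrt D)$ to $g$ in $L^2$. Also $\|s-s^\flat\|_2^2\lesssim\varepsilon$. With (15), we obtain $\|g-\varphi\|_2\lesssim\sqrt\varepsilon$. Both $g$ and $\varphi$ are bounded, so the first integral in (27) is $O(\sqrt{D\varepsilon})$.

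Since $\varphi^2$ is even, the second integral equals
$$\sum_{0<|k|\le M}\widehat{\varphi^2}(k)\,\mathrm{Re}\big[a_0(\nu-\tilde\nu)\big](k).$$
We have $|a_0(\nu-\tilde\nu)|\le2|\hat w|$ always. If $T(1/|k|)\le1/(4\pi)$, then $|a_0|\le2|\hat w|$, and so $|a_0(\nu-\tilde\nu)|\lesssim|\hat w|\,T(1/|k|)$. Moreover, $\|\varphi^2-s^2\|_2\lesssim\sqrt\varepsilon$ and $|\widehat{s^2}(k)|\le1/k^2$. By (21) and Lemma 4(b), the second integral is also $O(\sqrt{D\varepsilon})$.

Combining (16) and (27) gives
$$\mathbf E\,\mathrm{Var}(S\mid t)\le m/4-c_1\varepsilon+C\varepsilon/\sqrt{\log A}+o(\varepsilon).$$
For large $A$, this contradicts (12). ∎
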